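# The Mandelbrot set as a Hausdorff limit of Mandelbrot and Julia sets of Fractional Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each iterate of the Mandelbrot map of Caputo-like fractional order $q$ is known to tend to the classical iterate as $q\downarrow0$. This paper treats the limit of the sets themselves. Every Hausdorff limit of the fractional-order Mandelbrot sets is shown to lie in the Mandelbrot set and to contain the closure of all its hyperbolic components. The convergence conjectured by Danca and Fečkan therefore follows from density of hyperbolicity. The same inclusions are proved for the fractional-order filled Julia set with $c=0$, apart from a possibly empty family of components. The boundaries do not converge: they become dense in open parts of the Mandelbrot set.

## 1 Introduction

Mandelbrot and Julia sets of Fractional Order (FO) were introduced by Danca and Fečkan [1]. On numerical evidence they conjectured that, for $q\downarrow0$, both the FO Mandelbrot set and the FO filled Julia set with $c=0$ become the Mandelbrot set of Integer Order (IO). Danca [2] supported both statements by proving that the $n$-th iterate converges for each fixed $n$. A related limit for Caputo differential equations is studied in [3].

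Membership in these sets depends on all iterates, however, and the limits in $n$ and $q$ do not commute. For example, no $c>0$ belongs to the FO Mandelbrot set [1, Proposition 3], while $(0,1/4]$ lies in the IO set. The conjectures thus fail pointwise, and it is natural to read them in the Hausdorff metric.

The difficulty is to approximate interior points. After $n$ steps the memory has total weight about $1-n^{-q}$. After $e^{\mathrm{const}/q}$ steps it has moved the effective parameter by a distance of order one, often out of its hyperbolic component. In this paper it is proved that the FO Mandelbrot set nevertheless meets every disc in every hyperbolic component, once $q$ is small. If a disc missed it, all orbits from the disc would escape at almost the same step. An open set of orbits would then follow a repelling cycle for a very long time, and this is shown to be impossible.

Orbits that follow a repelling state are familiar from delayed loss of stability, studied by Neishtadt [4] and, for maps, in [5, 6]. That theory suggested the method, but its results are not used. The escape rate in Section 3 is the construction of Douady and Hubbard [7]. The resolvent formula in Lemma 5 is a form of Kato's [8], and Step 4 in Section 7 adapts Hartogs' argument for separately analytic functions.

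The following notation is used:

- $\mathcal M$: Mandelbrot set of IO;
- $\mathcal H$: closure of the union of its hyperbolic components;
- $\mathcal M_q$: Mandelbrot set of FO $q$;
- $\mathcal K_q$: filled Julia set of FO $q$ with $c=0$;
- $C$, $c_0$: positive constants, independent of $q$ and of the time indices.

## 2 Mandelbrot set of IO

Let $f_\gamma(z)=z^2+\gamma$. A hyperbolic component $H$ of period $p$ is a component of the set of $\gamma$ for which $f_\gamma$ has an attracting cycle $\zeta_j(\gamma)$, $j\in\mathbb Z/p\mathbb Z$. Its multiplier and its mean are
$$\lambda(\gamma)=\prod_j2\zeta_j(\gamma),\qquad m(\gamma)=\frac1p\sum_j\zeta_j(\gamma).$$

**P1.** The cycle attracts $0$. The map $\lambda$ is conformal from $H$ onto the unit disc and extends to a homeomorphism of the closures. The points with $\lambda=0$ and $\lambda=1$ are the center and the root. Also $\partial\mathcal M\subset\mathcal H$ [7].

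**P2.** The $\zeta_j$ extend continuously to $\overline H$. By the implicit function theorem they extend holomorphically to a domain $\tilde H\supset\overline H\setminus\{\text{root}\}$ on which $\lambda\ne1$ and $|\zeta_j|<3$. Periodic points satisfy $|z|\le1+|\gamma|^{1/2}$, so the algebraic function $m$ is not a nonconstant affine function. Hence $m'$ is nonconstant or identically zero.

**P3.** Density of hyperbolicity is the statement $\mathcal H=\mathcal M$. It follows from local connectivity of $\mathcal M$ (MLC) [7]. See [9] for a survey, and [10] for a report of a very recently announced proof of MLC. Nothing below depends on that announcement.

A point $\gamma\in\tilde H$ is called *regular* if $m'(\gamma)\notin\mathbb R$ or $m'\equiv0$. Regular points form an open dense set.

A component of period $p\ge2$ is called *exceptional* if some $\gamma\in\overline H$ satisfies $m(\gamma)=\gamma$, that is $\sum_j\zeta_j^2=0$, and in addition lies on $\partial H$ or is not regular. This imposes three real conditions on one complex parameter, and no example is known to the author.

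## 3 Mandelbrot and Julia maps of FO

The FO map of [1, 2] is
$$z_n=z_0+\frac1{\Gamma(q)}\sum_{i=1}^n\frac{\Gamma(n-i+q)}{\Gamma(n-i+1)}\,(z_{i-1}^2+c).\tag{1}$$
The set $\mathcal M_q$ consists of the $w$ for which the orbit with $(c,z_0)=(w,0)$ is bounded. The set $\mathcal K_q$ is defined in the same way with $(c,z_0)=(0,w)$. These are called the Mandelbrot case and the Julia case, and $X_q$ denotes either set. Throughout, $0<q\le1/4$.

The kernel in (1) has generating function $(1-x)^{-q}$. Put
$$1-(1-x)^q=\sum_{k\ge1}b_kx^k,\qquad s_n=\sum_{k=1}^nb_k,\qquad \varepsilon_n=1-s_n=\prod_{j=1}^n\Big(1-\frac qj\Big).$$
Multiplying generating functions by $(1-x)^q$ turns (1) into
$$z_n=z_{n-1}^2+c+\varepsilon_nz_0+\sum_{k=1}^nb_kz_{n-k}.\tag{2}$$
The numbers $b_k=q\varepsilon_{k-1}/k$ are positive and decreasing, and for $n\ge1$
$$\varepsilon_n\asymp(n+1)^{-q},\qquad s_n\le q(1+\log n),\qquad s_{n+t}-s_n\le q\log(1+t/n).\tag{3}$$
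Since $\sum\varepsilon_nx^n=(1-x)^{q-1}$, one has $\sum_{k=1}^n b_k\varepsilon_{n-k}=\varepsilon_n-\prod_{j\le n}(1-2q/j)$. Therefore
$$\sum_{k=1}^nb_k\varepsilon_{n-k}\le\varepsilon_n,\qquad \sum_{k=1}^nb_k(s_n-s_{n-k})=\varepsilon_n^2-\prod_{j\le n}\Big(1-\frac{2q}j\Big)\le2q^2.\tag{4}$$

**Proposition 1.**

(i) $X_q$ is a compact subset of $\{|w|<4\}$.

(ii) Let $D$ be a disc whose double $2D$ lies in $\{|w|<4\}$ and misses $\partial X_q$. If $|z_k|\le4$ for all $k\le n$ at one point of $D$, then $|z_k|\le C$ on $D$ for all $k\le n$, with $C$ absolute.

(iii) As $q\downarrow0$, $\ \sup_{w\in X_q}\operatorname{dist}(w,\mathcal M)\to0$ and $\sup_{w\in\partial\mathcal M}\operatorname{dist}(w,X_q)\to0$.

*Proof.* Suppose $|z_n|=\max_{k\le n}|z_k|\ge\max(4,|w|)$. Then (2) gives $|z_{n+1}-z_n^2|\le2|z_n|$, so
$$\tfrac12|z_n|^2\le|z_{n+1}|\le\tfrac32|z_n|^2.$$
The hypothesis persists and the orbit escapes. This applies to every $|w|\ge4$. For $|w|<4$ it shows that the orbit is bounded exactly when $|z_n|\le4$ for all $n$. This proves (i).

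For $|w|<4$ let $\tau(w)$ be the first $n$ with $|z_n|>4$. If it is finite, then $|z_\tau|\le24$. So $G=\lim2^{-n}\log|z_n|$ is harmonic outside $X_q$, and
$$2^{-\tau}\log2\le G\le2^{-\tau}\log36 .$$
If $2D$ misses $X_q$, Harnack's inequality shows that $\tau$ varies by at most $5$ on $D$. This gives (ii), the case $2D\subset X_q$ being trivial.

Each $z_n$ is a polynomial in $(q,w)$. At $q=0$ it equals $f_w^n(0)$ in the Mandelbrot case and $f_w^{n+1}(0)$ in the Julia case. Hence, as $q\downarrow0$, $\tau$ stays bounded on compact sets disjoint from $\mathcal M$, and it tends to infinity on $\mathcal M$. The first fact gives the first limit in (iii). The two facts together show that $\tau$ has unbounded oscillation on any disc centered on $\partial\mathcal M$. Such a disc therefore meets $X_q$ for small $q$, and compactness gives the second limit. ∎

## 4 Properties of the FO sets for $q\downarrow0$

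**Theorem 2.**

(a) As $q\downarrow0$,
$$\sup_{w\in\mathcal M_q}\operatorname{dist}(w,\mathcal M)\to0,\qquad \sup_{w\in\mathcal H}\operatorname{dist}(w,\mathcal M_q)\to0 .$$
In particular, density of hyperbolicity implies that $\mathcal M_q\to\mathcal M$ in the Hausdorff metric.

(b) The same two limits hold for $\mathcal K_q$, with $\mathcal H$ replaced by the closure of the union of $\partial\mathcal M$ and all non-exceptional components. These include the main cardioid and the component of period two.

(c) Every disc in the component of period two meets both $\partial\mathcal M_q$ and $\partial\mathcal K_q$ for all small $q$. Every disc in the part of the main cardioid where $|w|>1/4$ meets $\partial\mathcal M_q$ for all small $q$. Thus neither boundary converges to $\partial\mathcal M$.

Fix a hyperbolic component $H$. If an orbit is near a cycle, the sum in (2) is close to $s_n$ times the mean of the cycle. This leads to the *drift equation*
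$$\gamma=c+(1-s)z_0+s\,m(\gamma),\qquad0\le s\le1.\tag{5}$$
Let $\gamma(s,w)$ be its solution with $\gamma(0,w)=w$, continued by the implicit function theorem.

Call $(s,\gamma)\in[0,1]\times\overline H$ *bad* in each of these cases:

- $\gamma$ is the center or the root;
- $s\,m'(\gamma)=1$;
- $s\in\{0,1\}$, and $\gamma$ lies on $\partial H$ or is not regular.

In the Julia case only pairs with $s<1$ are counted. The bad pairs lie on countably many smooth arcs, and on them (5) determines $w$ as a smooth function of $(s,\gamma)$. Hence, for almost every $w_0\in H$, no bad pair solves (5) and the orbit of $0$ under $f_{w_0}$ is infinite. Such a $w_0$ is called *generic*.

Let $[0,s_*)$, with $s_*\le1$, be the maximal interval on which $\gamma(s,w_0)$ is defined and lies in $H$. The cluster set as $s\uparrow s_*$ is connected and consists of solutions of (5) with $s=s_*$. These are countable by P2, so the cluster set is a single point $\gamma_*$. For generic $w_0$ there are two possibilities.

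- If $s_*<1$, the path continues analytically beyond $s_*$, with $|\lambda(\gamma_*)|=1$ and $\lambda(\gamma_*)\ne1$.
- If $s_*=1$, then in the Mandelbrot case $\gamma_*$ is a regular point of $H$. In the Julia case $m(\gamma_*)=\gamma_*$, so the same holds unless $H$ is exceptional or is the main cardioid. When $\gamma_*$ is regular, the path is analytic on $[0,1]$.

The next two propositions are proved under the following hypothesis.

**(N)** The point $w_0\in H$ is generic, $D$ is a disc centered at $w_0$ with $2D\subset H$, and $q\to0$ along a sequence for which $2D\cap\partial X_q=\emptyset$.

**Proposition 3.** Assume (N) and $s_*=1$. In the Julia case assume also that $H$ is not exceptional. Then $w_0\in X_q$ for all small $q$ in the sequence.

**Proposition 4.** Under (N), $s_*=1$.

*Proof of Theorem 2.* Suppose that a disc in $H$ misses $X_q$ along a sequence $q\to0$, with $H$ non-exceptional in the Julia case. Then (N) holds at a generic point $w_0$ of that disc. Propositions 4 and 3 give $w_0\in X_q$, a contradiction. So every such disc meets $X_q$ for all small $q$. Compactness and Proposition 1(iii) now give (a) and (b).

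For (c), by Proposition 4 it suffices to exclude $s_*=1$. The component of period two is $\{|\gamma+1|<1/4\}$, and there $m\equiv-1/2$. In the Mandelbrot case $\gamma=w_0-s/2$ leaves it before $s=1$. In the Julia case $s_*=1$ would force $\gamma_*=-1/2\notin\overline H$, which also shows that this component is not exceptional. For the main cardioid in the Mandelbrot case, $s_*=1$ forces $w_0=\gamma_*-m(\gamma_*)=-\zeta_0(\gamma_*)^2$, so $|w_0|\le1/4$. ∎

## 5 Linear estimates

For a sequence $g=(g_t)_{t\ge0}$ put
$$(Tg)_t=g_{t+1},\qquad(Bg)_t=\sum_{k<t}b_{t-k}g_k,\qquad|g|_J=\max_{t\le J}|g_t| .$$
Finer norms are needed to detect an exponentially small multiple of a geometric sequence.

A *cone* is a closed sector of positive opening with vertex $0$, whose other points have positive real part. For a cone $\Sigma$ put
$$d_\Sigma(e^{-\xi})=\operatorname{dist}\Big(\xi,\ \Sigma+\tfrac{2\pi i}p\mathbb Z\Big),\qquad d_\Sigma(0)=0 .$$
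Fix two cones $\Sigma^-\subsetneq\Sigma^+$ with the same axis, and let $d=(1-\omega)d_{\Sigma^+}+\omega d_{\Sigma^-}$ with $0\le\omega\le1$. The function $d$ is continuous, and it vanishes near $0$ and at the $p$-th roots of unity. Moreover
$$d(xy)\le d(x)+d(y),\qquad\log^+|x|\le d(x)\le\log^+|x|+\pi.\tag{6}$$
Define
$$\|g\|_J=\inf\Big\{\int e^{Jd}\,d|\mu|\ :\ g_t=\int x^t\,d\mu(x)\ \text{ for }0\le t\le J\Big\},$$
where $\mu$ runs over compactly supported complex measures and $0^0=1$. The cases $\omega=0$ and $\omega=1$ are written $\|\cdot\|_J^+$ and $\|\cdot\|_J^-$. Constants may depend on the cones, but not on $\omega$ or $J$.

This is a norm on $(g_0,\dots,g_J)$, nondecreasing in $J$, and
$$|g|_J\le\|g\|_J\le e^{C(J+1)}|g|_J,\qquad\|gh\|_J\le\|g\|_J\|h\|_J,\qquad\|Tg\|_J\le\|g\|_{J+1}.\tag{7}$$
The exponential bound comes from Cauchy's formula on a small circle about $0$, and the rest from (6). Also $\|g\|_0=|g_0|$, and a $p$-periodic sequence has $\|g\|_J\le p\sup_t|g_t|$.

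Let $L$ be the curve $y=e^{-\xi}$, where $\xi$ follows the axis of the cones from $0$ until $\operatorname{Re}\xi$ is large, and then runs horizontally to $+\infty$. For some $c_0>0$, the function $d$ vanishes on every disc $|v-y|\le2c_0|1-y|$ with $y\in L\cup\{0\}$. Euler's beta integral and a shift of contour give
$$b_k=\int_L(1-y)y^{k-1}d\nu,\qquad\varepsilon_n=\int_Ly^n\,d\nu,\qquad d\nu=\frac{\sin\pi q}\pi(e^\xi-1)^{q-1}d\xi.\tag{8}$$
Direct estimation gives $\int|d\nu|\le C$ and $\int|1-y||y|^{j-1}|d\nu|\le Cqj^{-1-q}\le Cb_j$.

Cauchy's formula on $|v-1|=1/(J+1)$ gives $\|(1-y^{t+1})_t\|_J\le C\min(1,(J+1)|1-y|)$ for $y\in L$. Integrating in (8), for $j,n\ge1$,
$$\|(b_{t+j})_t\|_J\le Cb_j,\qquad\|(s_{n+t+1}-s_n)_t\|_J\le Cq\log(2+J/n).\tag{9}$$

**Lemma 5.** The following bounds hold, and they also hold with $|\cdot|_J$ in place of $\|\cdot\|_J$.

(i) $\|g\|_{J+1}\le|g_0|+C\|Tg\|_J$.

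(ii) $\|Bg\|_J\le C\|g\|_J$ and $\|(T-1)Bg\|_J+\|B(T-1)g\|_J\le Cq\|g\|_J$.

(iii) If $\beta=0$, or $\beta$ lies in a fixed compact subset of $\mathbb C\setminus\mathbb R$, then $\|(1-\beta B)^{-1}g\|_J\le C\|g\|_J$ for small $q$.

*Proof.* For $y\in L\cup\{0\}$ put $(A_yg)_t=(1-y)\sum_{k<t}y^{t-1-k}g_k$. We claim that $\|A_yg\|_{J+1}\le C\|g\|_J$. It suffices to bound the left side by $Ce^{Jd(x)}$ when $g_t=x^t$. In that case
$$(A_yg)_t=(1-y)\frac{x^t-y^t}{x-y}.$$
If $|x-y|\ge c_0|1-y|$, estimate the two terms separately, using that $|1-y|e^{d(x)}/|x-y|$ is bounded by (6). Otherwise write the quotient as
$$\frac1{2\pi i}\oint\frac{v^t\,dv}{(v-x)(v-y)}$$
over the circle $|v-y|=2c_0|1-y|$, on which $d=0$. This proves the claim. For $|\cdot|_J$ it follows from $|1-y|\le C(1-|y|)$.

Now (i) follows from $g=g_0\,(0^t)_t+A_0Tg$. Part (ii) follows from $B=\int A_y\,d\nu$ and the identities
$$(T-1)A_yg=(1-y)(g-A_yg),\qquad A_y(T-1)g=(T-1)A_yg-(1-y)g_0\,(y^t)_t .$$

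For (iii), let $\beta\ne0$ and $P(v)=1-\beta+\beta v$. Then $|P|\ge c_0$ in a fixed sector about the positive axis. The operator $(1-\beta B)^{-1}$ is convolution with the Taylor coefficients of $1/P((1-x)^q)$. For small $q$ this function is bounded and holomorphic off $[1,\infty)$. Its constant term is $1$. Computing the other coefficients from the jump across the cut, with $x=e^\xi$, gives
$$(1-\beta B)^{-1}=1+\int A_y\,\frac{\beta\,d\nu}{P\big(e^{i\pi q}(e^\xi-1)^q\big)\,P\big(e^{-i\pi q}(e^\xi-1)^q\big)} .$$
Between the real axis and the contour defining $L$, the argument of $(e^\xi-1)^q$ is $O(q)$. So the integral can be taken over $L$, where the denominator is bounded below. ∎

The next lemma removes the memory from the linearized equation.

**Lemma 6.** Let $\gamma$ lie in a fixed compact set of regular points, let $a_t=2\zeta_{n+t}(\gamma)$, and let $q$ be small. If $(T-a)\psi=TB\psi+h$ for $t\le J$, then
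$$\|(T-a)\psi\|_J\le C(\|h\|_J+q\|\psi\|_J).$$
The same holds for $|\cdot|_J$.

*Proof.* Put $g=B\psi$. Then $(T-a)\psi=g+\tilde h$, where $\|\tilde h\|_J\le\|h\|_J+Cq\|\psi\|_J$ by Lemma 5(ii).

Since $\lambda\ne1$, the equation $\chi_{t-1}=a_t\chi_t+1$ has a $p$-periodic solution. With $\chi^-_t=\chi_{t-1}$, every sequence $u$ satisfies
$$u=\chi\,(T-a)u-(T-1)(\chi^-u).$$
Take $u_t=\zeta'_{n+t}(\gamma)$, for which $(T-a)u=1$, and average over a period. This shows that $\chi$ has mean $m'(\gamma)$. So $\chi=m'+(T-1)\chi^1$ with $\chi^1$ periodic.

Taking $u=\psi$ now gives
$$\psi=m'g+(T-1)(\chi^1g-\chi^-\psi)+\chi\tilde h-(T\chi^1)(T-1)g .$$
Apply $B$. By Lemma 5(ii), $\|(1-m'B)g\|_J\le C(\|h\|_J+q\|\psi\|_J)$. Lemma 5(iii) gives the same bound for $\|g\|_J$. ∎

**Lemma 7.** There are $\theta,\kappa_0\in(0,1)$ such that, for $J\ge2$,
$$\|g\|^+_{\lfloor\kappa_0J\rfloor}\le C(\log J)\,|g|_J^\theta\,(\|g\|_J^-)^{1-\theta}.$$

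*Proof.* Write $d=d_{\Sigma^-}$. Let $\mu$ represent $g$, normalized so that $\int e^{Jd}d|\mu|=1$, and write $|g|_J=e^{-K}$. We must bound the left side by $C(\log J)e^{-\theta K}$. This is trivial for $K\le1$, and it follows from (7) when $K/J$ exceeds a large constant. So assume that $K\ge1$ and that $h=K/J$ is bounded.

Let $\mu_0$ be the restriction of $\mu$ to $\{d\le h\}$, and let $g^0$ be its sequence of moments. The rest of $\mu$ contributes at most $e^{-K/2}$ to any norm of index at most $J/2$. Hence $|g^0_t|\le2e^{-K/2}$ for $t\le J/2$. Also $|g_t^0|\le e^{ht}$ for all $t$. Put
$$\Phi(\xi)=\int\frac{y}{y-x}\,d\mu_0(x),\qquad y=e^{-\xi}.$$

Let $\mathbf e$ be the unit vector of the axis, let $\mathbf e_\pm$ be those of the edges of $\Sigma^+$, and put $\Omega=\Sigma^+-Rh\mathbf e+\frac{2\pi i}p\mathbb Z$. In each period, $\partial\Omega$ consists of two segments $\xi=-Rh\mathbf e+v\mathbf e_\pm$ with $0\le v\le C$. Since $\Sigma^-$ is narrower than $\Sigma^+$, the number $u=d(e^{-\xi})$ at such a point satisfies $u\ge c_0(Rh+v)$. Fix $R$ so large that $u\ge4h$. Note that $u$ is bounded and $\operatorname{Re}\xi\le Cu$.

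The function $d$ does not decrease along the half-line from $\xi$ in the direction $-\mathbf e$. So $|\Phi|\le C/u$ on the $u/4$-neighborhood of this half-line. At distance $C'u$ along it, with $C'$ fixed, the disc of radius $u/4$ lies where $|y|\ge e^u$. On that disc
$$|\Phi|=\Big|\sum_tg_t^0y^{-t}\Big|\le Ce^{-K/2}/u .$$
This configuration has a fixed shape up to scaling. The two-constants theorem therefore gives $|\Phi(\xi)|\le Ce^{-2\theta K}/u$, with a fixed $\theta\in(0,1/4]$.

The image of $\partial\Omega$ is a Jordan curve surrounding the support of $\mu_0$, and on it $d_{\Sigma^+}\le Rh$. Cauchy's formula $g_t^0=\frac1{2\pi i}\oint y^{t-1}\Phi\,dy$ gives
$$\|g^0\|^+_{\lfloor\kappa_0J\rfloor}\le Ce^{\kappa_0RK-2\theta K}\int_0^C\frac{dv}{h+v}.$$
Take $\kappa_0=\min(1/2,\theta/R)$ and use $h\ge1/J$. ∎

## 6 Orbits follow the drifting cycle

Assume (N). Let $\bar s\le s_*$, where $\bar s=1$ is allowed only if $\gamma_*$ is a regular point of $H$. Choose a closed disc $U_0\subset D$ about $w_0$ on which $\gamma(s,w)\in\tilde H$ is analytic for $s$ in a neighborhood of $[0,\bar s]$. Let $U$ be any smaller concentric closed disc.

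Label the cycle so that $z_n-\zeta_n(w)\to0$ when $q=0$, and put $\phi_n(w)=\zeta_n(\gamma(s_n,w))$.

**Lemma 8.** There are $\alpha\in(0,1/2]$, $\vartheta\in(0,1)$ and $\delta>0$ such that, for small $q$ in the sequence,
$$|z_n|\le4\quad\text{and}\quad|z_n-\phi_n|\le C(\vartheta^n+q^\alpha)\qquad\text{on }U,\ \text{ whenever }s_n\le\bar s+\delta.\tag{10}$$

*Proof.* For $n\le1+1/q$, and while the orbit is bounded by $4$, equation (2) is the iteration of $f_w$ with errors $O(q\log(1/q))$. Since the cycle attracts the unperturbed orbit, (10) holds in this range with $\alpha=1/2$.

Next, $\phi_n$ satisfies (2) up to an error $O(q)$. Indeed, by (4), replacing $\phi_{n-k}$ by $\zeta_{n-k}(\gamma(s_n,w))$ in the memory sum costs $O(q^2)$. Summation by parts shows that the resulting sum is $s_nm+O(q)$. The claim then follows from (5) and $s_n-s_{n-1}\le q$.

Fix $\sigma\in[0,\bar s]$. There is an interior point $w_1$ of $U$ such that $\hat\gamma=\gamma(\sigma,w_1)$ is a regular point of $H$. For $\sigma<1$ this holds because $\gamma(\sigma,\cdot)$ is an open map and $\gamma(\sigma,w_0)\in\overline H$. For $\sigma=1$ take $w_1=w_0$.

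Suppose that (10) holds up to a time $n\ge1/q$ with $|s_n-\sigma|\le\delta$. For $|w-w_1|\le\delta$ put $\psi_t=z_{n+t}-\phi_{n+t}$ and $a_t=2\zeta_{n+t}(\hat\gamma)$. While $s_{n+t}\le\sigma+\delta$,
$$(T-a)\psi=TB\psi+h,\qquad|h_t|\le C(\delta+|\psi_t|)|\psi_t|+C'q^\alpha .$$
The last term contains the error just estimated and the memory of the times before $n$. Only $C'$ depends on the constant assumed in (10).

Since $|\lambda(\hat\gamma)|<1$, we have $|\psi|_{J+1}\le C(|\psi_0|+|(T-a)\psi|_J)$. With Lemma 6,
$$|\psi|_{J+1}\le C(\delta+q+|\psi|_J)\,|\psi|_J+C'q^\alpha .$$
If $\delta=\delta(\sigma)$ is small, induction on $J$ gives $|\psi_t|\le2C'q^\alpha$ as long as $s_{n+t}\le\sigma+\delta$.

In particular the orbit of $w_1$ is bounded by $4$ up to these times. By Proposition 1(ii), the holomorphic functions $z_{n+t}-\phi_{n+t}$ are bounded on $U_0$. The two-constants theorem extends the estimate from the disc $|w-w_1|\le\delta$ to $U$, with a smaller $\alpha$. Finitely many of the intervals $(\sigma-\delta(\sigma),\sigma+\delta(\sigma))$ cover $[0,\bar s]$, which completes the proof. ∎

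*Proof of Proposition 3.* If $\gamma_*$ is a regular point of $H$, apply Lemma 8 with $\bar s=1$.

There remains the main cardioid in the Julia case. Here $w=w_0$ is not real, because it is regular. By (5),
$$\phi_n=\tfrac12\Big(\varepsilon_n-\sqrt{\varepsilon_n^2-4\varepsilon_nw}\Big).$$
So $\phi_n/\sqrt{\varepsilon_n}\to v=-\sqrt{-w}$ as $\varepsilon_n\to0$, and $\operatorname{Re}v<0$. Put $\rho=|\operatorname{Re}v|/2$ and $u_n=z_n-v\sqrt{\varepsilon_n}$.

Fix a small $\varepsilon_*>0$. Let $n_1$ and $n_2$ be the first indices with $\varepsilon_n\le2\varepsilon_*$ and $\varepsilon_n\le\varepsilon_*$, respectively. For small $q$ we have $n_2\ge3n_1$, and Lemma 8 gives $|u_k|\le\rho\sqrt{\varepsilon_k}$ for $n_1\le k\le n_2$. Let $n>n_2$, and suppose that this bound holds for $n_1\le k<n$. The constants below depend only on $w$.

By (4), Cauchy–Schwarz and monotonicity,
$$s_n\sqrt{\varepsilon_n}\le\sum_{k=1}^nb_k\sqrt{\varepsilon_{n-k}}\le\sqrt{\varepsilon_n}.$$
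The times before $n_1$ have total weight at most $n_1b_{n-n_1}\le Cq\varepsilon_n$. Hence (2) gives
$$|u_n-(z_{n-1}^2-v^2\varepsilon_n)|\le\rho\sqrt{\varepsilon_n}+C(q+\sqrt{\varepsilon_n})\varepsilon_n .$$

Subtract (2) at time $n-1$ from (2) at time $n$. Using $b_k-b_{k+1}\le2q/k^2$ and $\varepsilon_{n-1-k}\le C(k+2)^q\varepsilon_n$, one gets
$$|z_n-z_{n-1}|\le C(\varepsilon_n+q\sqrt{\varepsilon_n}).$$
Now $z_{n-1}^2-v^2\varepsilon_n=(z_{n-1}+v\sqrt{\varepsilon_n})(u_n+z_{n-1}-z_n)$. The first factor is $O(\sqrt{\varepsilon_n})$, and its real part is at most $-3\rho\sqrt{\varepsilon_n}$. Therefore
$$(1+3\rho\sqrt{\varepsilon_n})\,|u_n|\le\rho\sqrt{\varepsilon_n}+C(q+\sqrt{\varepsilon_*})\varepsilon_n .$$
For small $\varepsilon_*$ and $q$ this gives $|u_n|\le\rho\sqrt{\varepsilon_n}$. By induction the orbit is bounded. ∎

## 7 An open set of orbits cannot follow a repelling cycle

This section proves Proposition 4. Suppose that $s_*<1$, and apply Lemma 8 with $\bar s=s_*$. For $w\in U$ put
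$$\gamma_n=\gamma(s_n,w),\qquad\lambda_n=\lambda(\gamma_n),\qquad\psi^n_t=z_{n+t}-\zeta_{n+t}(\gamma_n).$$
Throughout, $n\ge1$, $s_n\le s_*+\delta/2$, and the index of any norm of $\psi^n$ is at most $n/q$. By (3) and (10),
$$|\psi^n|_J\le C(\vartheta^n+q^\alpha).\tag{11}$$
The plan is to show that $\|\psi^n\|_J$ is small on the repelling side, and to carry this back to a bounded time $n$.

### 7.1 Three inequalities

Evaluate $\zeta_k$ and $m$ at $\gamma_n$, and let $a_t=2\zeta_{n+t}$. Equations (2) and (5) give
$$(T-a)\psi^n=TB\psi^n+(\psi^n)^2+F,$$
where
$$F_t=(s_{n+t+1}-s_n)(m-z_0)+\big(B(\zeta-m)\big)_{n+t+1}+\sum_{k<n}b_{n+t+1-k}(z_k-\zeta_k).$$
The three terms are estimated as follows.

- The first has norm $O(q\log(1/q))$, by (9).
- The second has norm $O(q)$, by (7) and Lemma 5(ii), since $\zeta-m$ is $T-1$ applied to a periodic sequence.
- By (9), (10) and (4), the third has norm at most $C\sum_{k<n}b_{n-k}(\vartheta^k+q^\alpha+s_n-s_k)\le Cq^\alpha$.

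The operator $T^p-\lambda_n$ is a combination of the operators $T^j(T-a)$, $0\le j<p$, with bounded periodic coefficients. So if $\gamma_n$ stays in a compact set of regular points and $\|\psi^n\|_{J+p}\le1$, Lemma 6 gives
$$\|(T^p-\lambda_n)\psi^n\|_J\le C(\|\psi^n\|_{J+p}^2+q^\alpha).\tag{12}$$

The sequences $T\psi^n$ and $\psi^{n+1}$ differ by a periodic sequence of size $O(q)$. Lemma 5(i) and (11) give, for some $C_1\ge1$,
$$\|\psi^n\|_{J+1}\le C_1(\|\psi^{n+1}\|_J+\vartheta^n+q^\alpha).\tag{13}$$

Suppose, in addition to regularity, that $\lambda_n$ stays in a compact set disjoint from $E=e^{-\Sigma^+}\cup\{0\}$. Then there are a fixed integer $k$ and $\eta>0$ such that
$$\|\psi^n\|_{J+k}\le\eta\quad\Longrightarrow\quad\|\psi^n\|_J\le\tfrac12\|\psi^n\|_{J+k}+Cq^\alpha.\tag{14}$$

To prove this, note that $E$ is compact. Its complement is connected, since from any point of it one reaches infinity by moving $\xi$ in the direction $-\mathbf e$. By Runge's theorem there is a polynomial $Q$ with $Q(\lambda_n)=1$ and $|Q|\le1/8$ on $E$. By compactness its degree and coefficients can be taken bounded.

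If $d(x)=0$, then $x^p\in E$. So by continuity and (6), $|Q(x^p)|\le\frac14e^{kd(x)}$ for all $x$, once $k$ is large. It follows that $\|Q(T^p)\psi^n\|_J\le\frac14\|\psi^n\|_{J+k}$. Finally,
$$\psi^n=Q(T^p)\psi^n+Q_1(T^p)(T^p-\lambda_n)\psi^n,\qquad Q_1(X)=\frac{1-Q(X)}{X-\lambda_n}.$$
Now (12) gives (14) when $\eta$ is small.

### 7.2 Propagation back to the initial time

The multiplier may wind around $0$ along the drift, so the cones must turn with it. Let $\ell(s)$ be the continuous branch of $-\log\lambda(\gamma(s,w_0))$ on $[0,s_*]$ with $\operatorname{Im}\ell(s_*)\in(-2\pi,0)$. It exists by genericity, and $\operatorname{Re}\ell(s)>0$ for $s<s_*$.

Choose a continuous function $\beta(s)\in(0,2\pi)$ that equals $-\operatorname{Im}\ell(s)$ near $s_*$. Let $\mathbf e(s)$ be the direction of $\ell(s)+i\beta(s)$, with $\mathbf e(s_*)=1$. This direction is continuous in $s$, has positive real part, and its ray avoids $\ell(s)+2\pi i\mathbb Z$.

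Let $\Sigma^+_\sigma$ and $\Sigma^-_\sigma$ be the sectors with axis $\mathbf e(\sigma)$ and half-openings $2\varphi$ and $\varphi$. By compactness, if $\varphi$ and $U$ are small, these are cones and
$$\lambda(\gamma(s,w))\notin e^{-\Sigma^+_\sigma}\cup\{0\}\qquad\text{for }|s-\sigma|\le\varphi,\ w\in U.$$
So (14) is available wherever $\gamma(s,w)$ is regular.

Let $U'$ be the open disc concentric with $U$ whose radius $r_1$ is half that of $U$. For $\sigma\in[0,s_*]$ let $n(\sigma)$ be the first $n\ge1/q$ with $s_n\ge\sigma$. A point $w\in U'$ is called

- *regular at time $\sigma$* if $\gamma(\sigma,w)$ is regular;
- *slow at time $\sigma$* if, for some $\kappa>0$, we have $\|\psi^{n}\|^+_{\lfloor\kappa n/q\rfloor}\to0$ uniformly near $w$, where $n=n(\sigma)$ and the cones are $\Sigma^\pm_\sigma$.

Decreasing $\kappa$ or enlarging the cone does not increase the norm.

**Step 1. Some point is slow at time $s_*$.**

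Since $\lambda(\gamma(s_*,\cdot))$ is an open map, there is $w\in U'$, regular at time $s_*$, with $|\lambda(\gamma(s_*,w))|>1$. Near $w$, and for $n(s_*)\le n\le2n(s_*)/q$, we have $|\lambda_n|\ge1+c_0$.

Use $T^p\psi^n=\psi^{n+p}+O(q)$ in (12), and bound $\|\psi^n\|_{J+p}$ by applying (13) $p$ times. This yields $\rho<1$ and $0<\eta'\le\eta$ such that
$$\|\psi^{n+p}\|_J\le\eta'\quad\Longrightarrow\quad\|\psi^n\|_J\le\rho\|\psi^{n+p}\|_J+Cq^\alpha .$$
Apply (13) once, and then this implication a fixed number of times. For a fixed integer $k_1$ one obtains
$$\|\psi^{n+k_1}\|_J\le\frac{\eta'}{2C_1}\quad\Longrightarrow\quad\|\psi^n\|_{J+1}\le\frac{\eta'}{2C_1}.$$

Put $J_*=\lfloor n(s_*)/(2k_1q)\rfloor$. Start with $J=0$ at $n=n(s_*)+k_1J_*$, where (11) applies. After $J_*$ rounds, $\|\psi^{n(s_*)}\|_{J_*}\le\eta$. Iterating (14) until the index is halved shows that $w$ is slow.

**Step 2. If $w$ is regular and slow at time $\sigma$, then near $w$, for $n=n(\sigma)$ and some $\kappa>0$, $\ \|\psi^{n}\|^-_{\lfloor\kappa n/q\rfloor}\le Cq^\alpha$.**

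By (6), increasing $\omega$ by at most $1/J$ multiplies $\|\cdot\|_J$ by at most $e^\pi$. Suppose $\|\psi^n\|_J\le e^{-\pi}\eta$, and make such an increase. By (14), lowering $J$ by a fixed integer $k_2$ restores the bound $e^{-\pi}\eta$.

While $J$ is halved in this way, $\omega$ can be increased by at least $1/(3k_2)$. So $\omega$ passes from $0$ to $1$ in boundedly many halvings. One more halving, using (14), gives the bound $Cq^\alpha$.

**Step 3. Slowness passes backward in time.**

Let $\sigma'<\sigma\le\sigma'+\varphi/2$ and $\Sigma^-_\sigma\subset\Sigma^+_{\sigma'}$. Suppose that $w$ is slow at time $\sigma$ and regular at all times in $[\sigma',\sigma]$. We show that $w$ is slow at time $\sigma'$.

Use the norms of $\Sigma^-_\sigma$. Put $J_n=\lfloor\kappa n/q\rfloor$, with $\kappa\le1/4$ given by Step 2. If both $\|\psi^{n+1}\|_{J_{n+1}}$ and $\vartheta^n+q^\alpha$ are at most $\eta/(2C_1)$, then (13) gives $\|\psi^n\|_{J_{n+1}}\le\eta$. Since $J_{n+1}-J_n\ge\kappa/q-1$, iterating (14) gives
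$$\|\psi^n\|_{J_n}\le2^{-c_0/q}+Cq^\alpha .\tag{15}$$
For small $q$ the right side is again at most $\eta/(2C_1)$. Downward induction from $n(\sigma)$ to $n(\sigma')$ proves the claim.

**Step 4. If one point of $U'$ is slow at time $\sigma$, then all are.**

Suppose that a closed disc $|w-w_1|\le r$ in $U'$ consists of regular slow points. With $n=n(\sigma)$, expand $\psi^n=\sum_jg^j(w-w_1)^j$. Step 2, compactness, (11) and Cauchy's estimates give, for $J=\lfloor\kappa n/q\rfloor$ and some $\kappa>0$,
$$\|g^j\|^-_J\le Cq^\alpha r^{-j},\qquad|g^j|_J\le r_1^{-j}.$$
Since $s_*<1$, (3) gives $\log J\le C/q$. With $J'=\lfloor\kappa_0J\rfloor$, Lemma 7 yields
$$\|g^j\|^+_{J'}\le Cq^{-1}r^{-j}(r/r_1)^{\theta j}.$$
Also $\|g^j\|^+_{J'}\le Cq^\alpha r^{-j}$. The geometric mean of these two bounds, with weights $\alpha/4$ and $1-\alpha/4$, is at most
$$Cq^{\alpha/2}r^{-j}(r/r_1)^{\theta'j},\qquad\theta'=\alpha\theta/4 .$$
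Hence every point of $U'$ with $|w-w_1|<r(r_1/r)^{\theta'}$ is slow, whether it is regular or not. The enlargement factor $(r_1/r)^{\theta'}$ tends to infinity as $r\to0$.

The set of slow points is open. Repeated enlargement of discs shows that it contains every component of the regular set that it meets.

Let $w_2\in U'$ be a non-regular limit of slow points. Near $w_2$ the regular set is $\{\operatorname{Im}m'(\gamma(\sigma,\cdot))\ne0\}$, a finite union of curvilinear sectors with positive angles. One of these sectors consists of slow points. It contains discs of arbitrarily small radius $r$ whose centers are within $Cr$ of $w_2$, so $w_2$ is slow. Thus the slow set is also closed in $U'$, and the claim follows.

**Step 5. Conclusion.**

By Steps 1 and 4, all points of $U'$ are slow at time $s_*$. Each time in $[0,s_*]$ has a neighborhood $I$ throughout which some point of $U'$ is regular. We may take $I$ so short that Step 3 applies to any two of its times. By Steps 3 and 4, slowness of all of $U'$ passes from any time in $I$ to every earlier time in $I$. A finite cover shows that $w_0$ is slow at time $0$.

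The point $w_0$ is regular at time $0$, and $\gamma_n\to w_0$ uniformly for $n\le n(0)$. So Step 2 applies, and the induction of Step 3 continues down to any fixed $n_0$ with $\vartheta^{n_0}\le\eta/(4C_1)$. By (15),
$$z_{n_0}-\zeta_{n_0}(\gamma_{n_0})=\psi_0^{n_0}\to0 .$$
Letting $q\to0$ shows that the orbit of $0$ under $f_{w_0}$ lands on the attracting cycle. That orbit is then finite, contrary to the genericity of $w_0$. This proves Proposition 4. ∎

**Remark.** The argument does not treat non-hyperbolic components of the interior of $\mathcal M$, if any exist. For $\mathcal K_q$ it also leaves open the exceptional components, if any exist. It gives no rate of convergence.

## References

[1] Danca, M.-F.; Fečkan, M. Mandelbrot set and Julia sets of fractional order. Nonlinear Dyn. 111, 9555–9570 (2023); arXiv:2210.02037.

[2] Danca, M.-F. Mandelbrot set as a particular Julia set of Fractional Order, echipotential lines and external rays of Mandelbrot and Julia sets of Fractional Order. arXiv:2312.03326 (2023).

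[3] Li, C.-G. Behavior of the Caputo time fractional equations as the order $\alpha\to0^+$: the resolvent limit and its stochastic interpretation. arXiv:2611.19735 (2026).

[4] Neishtadt, A.I. Persistence of stability loss for dynamical bifurcations, I, II. Differential Equations 23 (1987) and 24 (1988).

[5] Baesens, C. Slow sweep through a period-doubling cascade: delayed bifurcations and renormalisation. Physica D 53 (1991).

[6] Fruchard, A.; Schäfke, R. Bifurcation delay and difference equations. Nonlinearity 16 (2003).

[7] Douady, A.; Hubbard, J.H. Étude dynamique des polynômes complexes, I, II. Publ. Math. Orsay (1984, 1985).

[8] Kato, T. Note on fractional powers of linear operators. Proc. Japan Acad. 36, 94–96 (1960).

[9] Dudko, D. On the MLC Conjecture and the Renormalization Theory in Complex Dynamics. arXiv:2512.24171.

[10] Dudko, D., et al. Dynamical Renormalization and MLC. arXiv:2612.51121.
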